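\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Cd}{C^{\mathrm{diff}}}
\newcommand{\Ct}{C^{\mathrm{top}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
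\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\title{Pseudo-isotopies of manifolds with infinite fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact, connected, oriented smooth manifold of dimension $n\ge 3$ whose fundamental group has an element of infinite order, and let $C(M)$ be its smooth or topological concordance group. We show that $\pi_{n-3}C(M)$ is of infinite rank, with no further assumption on $M$. As a consequence, concordance stability fails in degree $n-3$ for every such manifold. When $n=4$, we also prove that $\pi_0C(M)$ contains an abelian subgroup of infinite rank if all nontrivial conjugacy classes of $\pi_1(M)$ are infinite, or if the equivariant intersection form of $M$ vanishes. The proofs study the linking of the diagonals in the square of the universal cover. In dimension four, the indeterminacy of this linking is controlled by a Frobenius congruence for traces over group rings.
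\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1]$. For a compact smooth manifold $M$, write $\Diff_\partial(M)$ and $\Homeo_\partial(M)$ for the groups of diffeomorphisms and homeomorphisms that restrict to the identity near $\partial M$. A \emph{concordance}, or \emph{pseudo-isotopy}, of $M$ is an automorphism of $I\times M$ that restricts to the identity near $(\{0\}\times M)\cup(I\times\partial M)$. Smooth and topological concordances form groups $\Cd(M)$ and $\Ct(M)$, and there are inclusions
\[
\Diff_\partial(I\times M)\to \Cd(M)\to \Ct(M).
\]

Lin, Xie and Zhang \cite{LXZ} proved that the composition has an image of infinite rank on $\pi_0$ when $M$ is an oriented $3$--manifold with infinite fundamental group. Their proof is a case analysis based on the prime decomposition, geometrization, and the existence of finite covers with positive first Betti number. Our first main result shows that neither the dimension nor the geometry of $M$ is relevant.

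\begin{alphthm}\label{thm_A}
Suppose $M$ is a compact, connected, oriented smooth manifold of dimension $n\ge3$, possibly with boundary, such that $\pi_1(M)$ has an element of infinite order. Then $\pi_{n-3}\Diff_\partial(I\times M)$ contains a free abelian subgroup of infinite rank that maps injectively to both $\pi_{n-3}\Ct(M)$ and $\pi_{n-3}\Homeo_\partial(S^1\times M)$.
\end{alphthm}

\begin{Corollary}\label{cor_rank}
For $M$ as in Theorem \ref{thm_A}, the $(n-3)$-th homotopy group of each of
\[
\Cd(M),\ \ \Ct(M),\ \ \Homeo_\partial(I\times M),\ \ \Diff_\partial(S^1\times M),\ \ \Homeo_\partial(S^1\times M)
\]
contains a free abelian subgroup of infinite rank.
\end{Corollary}

\begin{remark}
An infinite $3$--manifold group has an element of infinite order (see \cite[Chapter 9]{Hem}), so the case $n=3$ recovers the result of \cite{LXZ} quoted above. For $M=S^1\times D^{n-1}$, the infinite rank of $\pi_{n-3}\Diff_\partial(I\times M)$ and $\pi_{n-3}\Homeo_\partial(I\times M)$ is due to Budney--Gabai \cite{BG19,BG23}, who also treated hyperbolic manifolds. Watanabe \cite{Wat20} obtained smooth results of this kind for $S^1\times D^3$ and for products of $S^1$ with certain spherical space forms.
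\end{remark}

Bustamante, Krannich and Kupers \cite{BKK} proved that if $W$ is a compact manifold of even dimension at least $6$ with finite fundamental group, then $\pi_k\Diff_\partial(W)$ is finitely generated for all $k\ge1$. Theorem \ref{thm_A} gives a converse for products: if $n\ge5$ is odd and $\pi_1(M)$ is not an infinite torsion group, then these groups are all finitely generated for $W=I\times M$ if and only if $\pi_1(M)$ is finite.

Theorem \ref{thm_A} also bounds the range in which algebraic K-theory computes concordance groups. Let $\mathcal C(M)$ be the homotopy colimit of the groups $C(I^j\times M)$ under stabilization. Igusa \cite{Igu88} proved that $\Cd(M)\to\mathcal C^{\mathrm{diff}}(M)$ is $k$--connected when $n\ge\max(2k+7,3k+4)$. The actual range has been studied rationally for simply connected manifolds and for solid tori; see \cite{GKK,FM}.

\begin{Corollary}\label{cor_stable}
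For $M$ as in Theorem \ref{thm_A}, in both the smooth and the topological category, the kernel of $\pi_{n-3}C(M)\to\pi_{n-3}\mathcal C(M)$ contains a free abelian subgroup of infinite rank.
\end{Corollary}

Our second main result concerns path components in dimension four. In high dimensions, $\pi_0\Cd(M)$ is described by the invariants of Hatcher--Wagoner \cite{HW}, and it is a torsion group when $M$ is a torus or a closed hyperbolic manifold. For a $4$--manifold $X$, Singh \cite{Sin} and Igusa \cite{Igu21} realized many values of these invariants, and Galvin--Nonino \cite{GN} extended them to the topological category. Rationally, the second invariant comes from $\pi_2(X)$, and it can vanish identically. Infinite rank is also known for hyperbolic $X$ \cite{BG23}, for $X=I\times Y$ \cite{LXZ}, and for the manifolds studied by Cha \cite{Cha}, which include boundary sums of aspherical manifolds with copies of $S^2\times D^2$. Let
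\[
\lambda:\pi_2(X)\times\pi_2(X)\to\bZ[\pi_1(X)]
\]
be the equivariant intersection form.

\begin{alphthm}\label{thm_B}
Suppose $X$ is a compact, connected, oriented smooth $4$--manifold, possibly with boundary, such that $\pi_1(X)$ has an element of infinite order. Assume that at least one of the following holds:
\begin{enumerate}
\item every nontrivial conjugacy class of $\pi_1(X)$ is infinite;
\item $\lambda=0$.
\end{enumerate}
Then $\pi_0\Cd(X)$ contains a free abelian subgroup of infinite rank that maps injectively to $\pi_0\Ct(X)$.
\end{alphthm}

Condition (1) involves only the fundamental group. Hence the conclusion holds for \emph{every} compact oriented $4$--manifold whose fundamental group is a non-elementary torsion-free hyperbolic group, or a nontrivial free product other than $\bZ/2*\bZ/2$. Condition (2) places no further restriction on the group. It holds for $I\times Y$ and for all bundles over $S^1$.

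\begin{remark}
We do not treat infinite torsion groups, or the $4$--manifolds for which both (1) and (2) fail. Theorem \ref{thm_B} is a statement about concordances; we do not claim that their restrictions to $\{1\}\times X$ are nontrivial mapping classes.
\end{remark}

We now outline the proofs. Write $\pi$ for the fundamental group. The square of the universal cover contains one diagonal $\Delta_g=\{(x,gx)\}$ for each $g\in\pi$, and these are pairwise disjoint. A family of homeomorphisms preserves this link, and we study the triple linking numbers of its components. Part \ref{part_local} defines these numbers for $S^1\times D^n$ and computes them on Watanabe's theta graph families. The computation uses the cut-and-paste method of Kuperberg--Thurston \cite{KT} and Lescop \cite{Les}.

In a general manifold the diagonals need not bound, and the triple linking numbers have an indeterminacy. In $I\times M$, the diagonals bound the disjoint sets of vertical pairs. As in \cite{BG19,LXZ}, we let a concordance act on the vertical arcs. The works just cited evaluate on triples of points over a surface or hypersurface in $M$. We evaluate on pairs of points over all of $M$. The result is a Hopf invariant that is defined for every family of topological concordances and has no indeterminacy. This proves Theorem \ref{thm_A} in Part \ref{part_all}.

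Theorem \ref{thm_B} is proved in Part \ref{part_four}. When $\lambda=0$, we use a concordance of $X$ to build an invariant out of Chen's iterated integrals \cite{Chen}. Its indeterminacy is a homological version of the loop coproduct \cite{GH}. This indeterminacy is already of infinite rank for $S^1\times S^3$, and in general it depends on the ends of the covers of $X$ associated with centralizers in $\pi$. We express it as a trace over a group ring and show that this trace satisfies a congruence modulo all large primes, in the spirit of Bass's work on ranks of projective modules \cite{Bass}. The congruence forces the indeterminacy to have a very restricted form, whatever $\pi$ is. When $\lambda\ne0$, we use barbell diffeomorphisms of $I\times X$ instead.

\part{Theta graph families on $S^1\times D^n$}\label{part_local}

Fix $n\ge3$, and let $Q=S^1\times D^{n-1}$ and $V=I\times Q$. We call $\{0\}\times Q$, $\{1\}\times Q$ and $I\times\partial Q$ the \emph{bottom}, the \emph{top} and the \emph{side} of $V$. Products of differential forms are wedge products, and cohomology has real coefficients unless stated otherwise.

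\section{Triple linking numbers of diagonals}

Let $t$ generate the deck group of $\widetilde V$, and let $\cX=(\widetilde V\times\widetilde V)/\bZ$ be the quotient by the diagonal action. For $a\in\bZ$, let $\Delta_a\subset\cX$ be the image of $\{(p,t^ap)\}$.

Choose a Thom form $u$ of the diagonal of $Q\times Q$ with small support, and let $u_a$ be its lift near the graph of $t^a$. Choose a small $\delta>0$ and a smooth function $\chi$ that equals $0$ on $(-\infty,-\delta]$ and $1$ on $[\delta,\infty)$. Writing points of $\cX$ as $((s,x),(s',x'))$, define
\begin{equation}\label{eq_vertical}
\omega_a^\downarrow=\chi(s-s')\,u_a,\qquad \omega_a^\uparrow=(\chi(s-s')-1)\,u_a,\qquad U_a=d\omega_a^\downarrow=d\omega_a^\uparrow .
\end{equation}
Then $U_a$ is a Thom form of $\Delta_a$. Forms with different subscripts have disjoint supports.

Let $A^\downarrow\subset\partial\cX$ be the set where the first point lies in the bottom or side, or the second point lies in the top or side. Define $A^\uparrow$ by exchanging top and bottom. Then $\partial\cX=A^\downarrow\cup A^\uparrow$. The restriction of $\omega^\downarrow_a$ to $A^\downarrow$ is supported where both points lie in a thin collar of $\partial V$. Away from the side, it is supported near $\Delta_a$. The same holds for $\omega_a^\uparrow$ and $A^\uparrow$.

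Let $E\to B$ be a bundle with fiber $V$ and structure group $\Diff_\partial(V)$ over a compact oriented manifold. Let $\cX_E\to B$ be the associated bundle with fiber $\cX$. We always take $\delta$ and the support of $u$ to be small compared with a collar on which $E$ is trivialized. Fix an ordered triple $(a,b,c)$ of distinct integers. We assign the arrow $\downarrow$ to $a$ and $b$ and the arrow $\uparrow$ to $c$, and we write $\omega_i$, $A_i$ for the corresponding forms and boundary sets.

\begin{Definition}
A \emph{system of propagators} consists of compactly supported $n$--forms $\Omega_a,\Omega_b,\Omega_c$ on $\cX_E$ such that, for each $i$:
\begin{enumerate}
\item $d\Omega_i$ is a Thom form of $\Delta_i$ that equals $U_i$ near the fiberwise boundary, and it is supported in a tubular neighborhood on which the other two forms vanish;
\item $\Omega_i=\omega_i$ on $A_i$.
\end{enumerate}
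\end{Definition}

\begin{Lemma}\label{lem_prop}
Systems of propagators exist. Given two systems, we have $\Omega_i'-\Omega_i=d\epsilon_i$ outside a neighborhood of $\Delta_i$, where $\epsilon_i$ is compactly supported and vanishes on $A_i$ and near the other two diagonals.
\end{Lemma}

\begin{proof}
Let $\Delta'$ be the union of the other two diagonals. The union of the side of $V$ with either the top or the bottom is a deformation retract of $V$, so $H^*_c(\cX_E,A_i)=0$. Each diagonal is a copy of $E$ that meets $A_i$ in the fiberwise boundary $\partial E$. Hence
\[
H_c^{j+1}(\cX_E,A_i\cup\Delta')\cong H^j(E,\partial E)^{\oplus2}.
\]
Since $H^j(V,\partial V)=0$ for $j<n$, this group vanishes for $j=n-1$, and for $j=n$ it is detected on the fibers. The obstruction to the existence of $\Omega_i$ lies in the latter group. It vanishes because $\omega_i$ is a solution on each fiber.

Two Thom forms as in (1) differ by the differential of a form that is supported near $\Delta_i$ and vanishes near the boundary. After subtracting this form, $\Omega_i'-\Omega_i$ is closed, and its class lies in the group with $j=n-1$.
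\end{proof}

When $B$ is closed and of dimension $n-2$, define
\[
K(a,b,c)(E)=\int_{\cX_E}\Omega_a\Omega_b\Omega_c .
\]
The integrand is closed over any base, and it vanishes on the fiberwise boundary. Indeed, over the side all three forms are standard, and on each remaining face one of them is supported near its own diagonal. For the same reasons, $\epsilon_a\Omega_b\Omega_c$ and its analogues vanish on the boundary. By Lemma \ref{lem_prop} and Stokes' theorem, $K(a,b,c)$ is independent of the system and is a bordism invariant. It therefore defines a homomorphism on $\pi_{n-2}B\Diff_\partial(V)\cong\pi_{n-3}\Diff_\partial(V)$. It is unchanged when $(a,b,c)$ is translated by an integer.

Let $\varphi:S^{n-3}\to\Diff_\partial(V)$ be a based smooth family, and let $f:S^{n-3}\times\cX\to\cX$ be induced by $\varphi\times\varphi$. The forms $\omega_i$ and $f^*\omega_i$ are two systems of propagators for the trivial bundle over $S^{n-3}$.

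\begin{Lemma}\label{lem_clutch}
Let $\epsilon_a$ be any form as in Lemma \ref{lem_prop} with $d\epsilon_a=f^*\omega_a-\omega_a$ outside a neighborhood of $\Delta_a$. Then
\[
K(a,b,c)(\varphi)=\pm\int_{S^{n-3}\times\cX}\omega_c\,\epsilon_a\,f^*\omega_b ,
\]
where the sign depends only on $n$.
\end{Lemma}

\begin{proof}
We compute on the mapping torus, with circle coordinate $r$. Pass from $\omega_i$ to $f^*\omega_i$ by the form $\omega_i+d(\chi_i(r)\epsilon_i)$, plus a term supported near $\Delta_i$, where $\chi_i$ is a step function. Make the three transitions in disjoint intervals, in the order $b,a,c$. The first contributes nothing because $\omega_a\omega_c=0$, and the last contributes nothing because $f^*(\omega_a\omega_b)=0$. The second gives the stated integral.
\end{proof}

\section{The surgery formula}

\begin{Proposition}\label{prop_theta}
For each $m\ge3$ there is $\varphi_m\in\pi_{n-3}\Diff_\partial(V)$ with the following properties.
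\begin{enumerate}
\item $K(a,b,c)(\varphi_m)=\pm1$ if $\{a,b,c\}$ is a translate of $\{0,1,m\}$ or of $\{0,-1,-m\}$, and it is zero otherwise.
\item $K(-a,-b,-c)(\varphi_m)=K(a,b,c)(\varphi_m)$.
\item If $n=3$, then $\varphi_m$ is smoothly pseudo-isotopic to the identity.
\end{enumerate}
\end{Proposition}

We first recall Watanabe's surgery \cite{Wat18,Wat21}; see also \cite[Section 2]{BW}. Let $B=S^{n-2}$. Let $N_1$ and $N_2$ be the exteriors of the trivial string links in $D^{n+1}$ whose components have dimensions $(n-1,n-1,1)$ and $(n-1,1,1)$, respectively. Each $N_r$ is a regular neighborhood of a Y-shaped tree with a sphere attached to each end. These spheres, the \emph{leaves}, are the meridians of the link. Choose closed forms $\alpha_{r1},\alpha_{r2},\alpha_{r3}$ on $N_r$ that are dual to the leaves.

Put $N_r^0=B\times N_r$. Let $N_1^1=B\times F$, where $F$ is the exterior of the Borromean string link with dimensions $(n-1,n-1,1)$. Sweeping out the second component of this link by arcs gives a family of string links over $B$. Let $N_2^1\to B$ be its bundle of exteriors, whose fiber over the base point is $N_2$. The bundles $N_r^0$ and $N_r^1$ have the same trivialized boundary. The link and the family both become trivial when a component is deleted, and both have triple linking number $\pm1$.

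It follows, for either parity of $n$, that there are closed forms $\alpha^1_{rj}$ on $N_r^1$ that agree with $\alpha_{rj}$ near the boundary and satisfy
\begin{equation}\label{eq_triple}
\int_F\alpha^1_{11}\alpha^1_{12}\alpha^1_{13}-\int_{N_1}\alpha_{11}\alpha_{12}\alpha_{13}=\pm1,\qquad
\int_{N_2^1}\alpha^1_{21}\alpha^1_{22}\alpha^1_{23}=\pm1 .
\end{equation}
Together with $1$, they give a basis for the cohomology of each fiber. We take $\alpha^1_{1j}$ to be pulled back from $F$, and $\alpha^1_{2j}$ to restrict to $\alpha_{2j}$ over the base point. When $n=3$, we also arrange that the $2$--form $\alpha^1_{13}$ satisfies
\begin{equation}\label{eq_square}
\int_F(\alpha^1_{13})^2=\int_{N_1}\alpha_{13}^2 .
\end{equation}
This is done by adding a multiple of a Thom form of the $2$--dimensional leaf, which does not affect \eqref{eq_triple}.

Embed a theta graph in the interior of $V$ so that it projects injectively to $Q$ and its three edges wind $0$, $1$ and $m$ times around $S^1$. Replace the middle of each edge by a small Hopf link of an $S^1$ and an $S^{n-1}$, so that the two halves of the graph thicken to disjoint copies of $N_1$ and $N_2$. For $p,q\in\{0,1\}$, let $E_{pq}\to B$ be obtained from $B\times V$ by inserting $N_1^p$ and $N_2^q$. The leaves of $N_1$ bound standard discs in the complement of $N_1$, so by the Brunnian property each $E_{pq}$ has fiber $V$.

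Define $\varphi_m$ to be the difference of the clutching classes of $E_{11}$ and $E_{01}$. Statement (3) is then a theorem of Botvinnik--Watanabe \cite[Theorem 1.3]{BW}: classes obtained by surgery on trivalent graphs lift to families of concordances.

\begin{proof}[Proof of (1) and (2)]
Since $E_{00}$ and $E_{10}$ are products, we have $K(\varphi_m)=\sum(-1)^{p+q}K(E_{pq})$. We construct compatible propagators on the four bundles.

Let $N_r\subset N_r'\subset N_r''$ be obtained by adding thin collars, and extend the forms $\alpha_{rj}$ over them. Fix lifts to $\widetilde V$, denoted by the same letters. The projection of $N_r''$ to $Q$ lies near an embedded tree. Hence we may assume that
\begin{equation}\label{eq_separate}
\omega_i=0\quad\text{on } N_r''\times t^jN_r''\ \text{ for } j\ne i .
\end{equation}

For a form $\xi$ on $N_r'$, let $P\xi$ be the linear combination of $1$ and the $\alpha_{rj}$ whose coefficients are the integrals of $\xi$ over a point and over the leaves. Choose a continuous operator $R$ with $\id-P=dR+Rd$. Choose a cutoff function $\psi$ that equals $1$ near $N_r$ and is supported in the interior of $N_r'$. The form
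\[
\xi-d(\psi R\xi)-\psi R\,d\xi
\]
equals $\xi$ near $\partial N_r'$ and equals $P\xi$ near $N_r$. If $N_r$ has been surgered, replace $\alpha_{rj}$ by $\alpha^1_{rj}$ there. Doing this in every lift of $N_1'$ and $N_2'$ defines an equivariant chain map $\rho$ from forms on $\widetilde V$ to forms on $\widetilde E_{pq}$.

Apply $\rho$ in both variables to $\omega_i$ and restrict to the fiber product. This gives a form $\Omega_i'$ on $\cX_{E_{pq}}$. It equals $\omega_i$ on $A_i$, and it satisfies \eqref{eq_separate} and vanishes near the other diagonals. Its differential differs from a Thom form of $\Delta_i$ by closed $(n+1)$--forms $\Xi_r$, where $\Xi_r$ is compactly supported in the interior of the piece with fiber $N_r''\times t^iN_r''$.

We claim that $\Xi_r$ has a compactly supported primitive in that piece. The relevant cohomology group is built from $H_{n+1}(N_r\times N_r)$ and $H_{2n-1}(N_r\times N_r)$. The homology of $N_r$ lies in degrees $0$, $1$ and $n-1$, so both groups vanish unless $n=3$. If $n=3$, the class of $\Xi_r$ is detected on a single fiber by integration against products of two of the $2$--forms. It is zero if that fiber is $N_r$ with its original forms, because $\rho$ is then chain homotopic to the identity by an operator supported in $N_r'$. This leaves the case $r=p=1$. There, \eqref{eq_square} shows that the integral is the same as for $p=0$. The claim follows.

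Correcting $\Omega'_i$ by these primitives gives a system of propagators $\Omega_i$. By \eqref{eq_separate}, the product $\Omega_a\Omega_b\Omega_c$ vanishes when both points lie over the same $N_r''$. Elsewhere, it does not depend on $p$ unless one point lies over $N_1$, and it does not depend on $q$ unless one point lies over $N_2$. So the alternating sum is an integral over the pieces $N_1\times t^jN_2$ and $N_2\times t^jN_1$.

On such a piece, $\Omega_i$ is a sum of products of the forms $\alpha$, and the coefficients are the linking numbers in $\widetilde V$ of the leaves of the first factor with the $t^{-i}$--translates of the leaves of the second. Let $(e_1,e_2,e_3)=(0,1,m)$. For a suitable choice of lifts, $\Omega_i=\pm\alpha_{1l}\times\alpha_{2l}$ on $N_1\times t^jN_2$ if $j-i=e_l$, and $\Omega_i=0$ there if $j-i\notin\{0,1,m\}$. By \eqref{eq_triple}, this piece contributes $\pm1$ if $\{j-a,j-b,j-c\}=\{0,1,m\}$, and $0$ otherwise.

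Exchanging the two factors multiplies the orientation and each of the three linking classes by $(-1)^{n+1}$. So the pieces $N_2\times t^jN_1$ contribute to $K(a,b,c)$ exactly what the pieces $N_1\times t^jN_2$ contribute to $K(-a,-b,-c)$. This proves (2). Since $\{0,1,m\}$ is not a translate of its negative, it also proves (1).
\end{proof}

When $V$ is embedded in another manifold, different triples may become conjugate. The next lemma shows that this causes no cancellation. Call $(a,b,c)$ \emph{primitive} if $\gcd(a-c,b-c)=1$.

\begin{Lemma}\label{lem_conj}
Let $t$ be an element of infinite order in a group $\pi$. Let $\mu=2$ if $t$ is conjugate to $t^{-1}$, and $\mu=1$ otherwise. If $(a,b,c)$ is primitive and $\varphi$ is a linear combination of the $\varphi_m$, then
\[
\sum K(a',b',0)(\varphi)=\mu\, K(a,b,c)(\varphi),
\]
where the sum is over all $(a',b')$ such that the pair $(t^{a'},t^{b'})$ is conjugate in $\pi$ to $(t^{a-c},t^{b-c})$.
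\end{Lemma}

\begin{proof}
A nonzero term has $\gcd(a',b')=1$ by Proposition \ref{prop_theta}(1). The conjugating element then maps $\langle t\rangle$ onto itself, so $(a',b')=\pm(a-c,b-c)$. Now apply Proposition \ref{prop_theta}(2).
\end{proof}

\part{Concordances in arbitrary dimension}\label{part_all}

\section{A Hopf invariant of the vertical arcs}\label{sec_hopf}

Let $M$ be as in Theorem \ref{thm_A}, and let $\pi=\pi_1(M)$ and $W=I\times M$. For $g\in\pi$, consider the subsets
\[
\Delta_g=\{(p,gp)\}\ \subset\ S_g=\{((s,x),(s',gx))\mid s\ge s'\}
\]
of $\widetilde W\times\widetilde W$. Define $\omega_g^\downarrow$ as in \eqref{eq_vertical}, using a Thom form of the diagonal of $M\times M$. Let $T=\{(s,s')\mid 0\le s\le s'\le1\}$.

Let $F$ be a continuous family of topological concordances parametrized by a compact manifold $Z$. Each $F_z$ has a unique lift $\widetilde F_z$ that is the identity on $\{0\}\times\widetilde M$. We obtain a $\pi$--equivariant map
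\[
\Phi:Z\times\widetilde M\times T\to\widetilde W\times\widetilde W,\qquad \Phi(z,x,s,s')=\big(\widetilde F_z(s,x),\widetilde F_z(s',x)\big).
\]
For every $g\ne1$, it has the following properties.
\begin{enumerate}
\item[(i)] The image of $\Phi$ is disjoint from $\Delta_g$, because $F_z$ is injective.
\item[(ii)] The image of $Z\times\partial(\widetilde M\times T)$ is disjoint from $S_g$. If $s=0$ or $s'=1$, this follows from (i), since $F_z$ preserves both ends of $W$. If $s=s'$ or $x\in\partial\widetilde M$, the two points have the same projection to $\widetilde M$.
\end{enumerate}

By compactness, these conditions persist if we replace $\Delta_g$ and $S_g$ by sufficiently thin neighborhoods and $\Phi$ by a close equivariant smooth approximation. Then
\[
\sigma_g=\Phi^*\omega_g^\downarrow
\]
is a closed $n$--form that vanishes near $Z\times\partial(\widetilde M\times T)$, and $\sigma_g\sigma_h=0$ for $g\ne h$. Let $\mathcal I\sigma_g$ be the primitive obtained by integrating in the $s'$--direction from the face $s=s'$.

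The forms $\sigma_g$ and $\mathcal I\sigma_g$ are supported where $x$ and $gx$ are within a fixed distance. The set of $x$ that satisfy this for both $g$ and $h$ is compact modulo the common centralizer $C(g,h)$. Indeed, after moving $x$ into a compact fundamental domain, only finitely many conjugates of the pair $(g,h)$ can occur. So for $Z=S^{n-3}$ and distinct $g,h\ne1$, we may define
\[
\nu(g,h)=\int_{S^{n-3}\times(\widetilde M/C(g,h))\times T}\sigma_h\ \mathcal I\sigma_g .
\]

\begin{Lemma}\label{lem_nu_zero}
Suppose a based smooth family $S^{n-3}\to\Diff_\partial(W)$ is null-homotopic in $\Ct(M)$ or in $\Homeo_\partial(S^1\times M)$. Then $\nu(g,h)=0$, provided that $\delta$ and the support of the Thom form are sufficiently small.
\end{Lemma}

\begin{proof}
In the first case, apply the construction to a homotopy to the constant family at the identity, smoothing it relative to the two ends. The form $\sigma_h\,\mathcal I\sigma_g$ is closed, it vanishes near $Z\times\partial(\widetilde M\times T)$, and it is zero for the constant family. The result follows from Stokes' theorem.

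In the second case, lift the homotopy to $\mathbb R\times\widetilde M$. The lifts commute with the deck group, and the homotopy ends at a family of deck transformations. Replace $T$ by the annulus $\{s\le s'\le s+L\}/\bZ$. For large $L$, the second point is higher than the first along $s'=s+L$, so (i) and (ii) still hold. A deck transformation has $\sigma_g=0$. For the original family, $\sigma_g$ is supported on pairs in a single copy of $W$, so the integral is $\nu(g,h)$. The same application of Stokes' theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Embed $Q$ in the interior of $M$, preserving orientations, so that its core represents an element $t$ of infinite order. Let $\varphi=\sum c_m\varphi_m$ be a finite linear combination, extended to $W$ by the identity.

First suppose that $M=Q$, and denote $\nu(t^a,t^b)$ by $\nu_Q(a,b)$. The map $\Phi$ is the restriction of the map $f$ in Lemma \ref{lem_clutch} to the set $S=\{((s,x),(s',x))\mid s\le s'\}$. Apply that lemma with $c=0$. Near $S$, the forms $\omega_a$ and $\omega_b$ vanish, so $\epsilon_a\,f^*\omega_b$ is closed there. It vanishes along $\partial S$ and near $\Delta_0$, and away from $\Delta_0$ the form $\omega_0^\uparrow$ is a Thom form of $S$ up to sign. Hence
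\[
K(a,b,0)(\varphi)=\pm\int_{S^{n-3}\times S}\sigma_b\,\epsilon_a .
\]
On $S$, the difference $\epsilon_a-\mathcal I\sigma_a$ is closed, and $\sigma_b=d\epsilon_b$ with $\epsilon_b$ vanishing on the boundary. So $\nu_Q(a,b)=\pm K(a,b,0)(\varphi)$, with a sign that depends only on $n$.

For general $M$, the integrand of $\nu(g,h)$ is supported over $Q$. A component of the preimage of $Q$ in $\widetilde M/C(g,h)$ contributes only if the corresponding conjugate of $(g,h)$ has the form $(t^a,t^b)$. In that case the component maps to $Q$ with degree one and contributes $\nu_Q(a,b)$, and each such pair $(a,b)$ arises from exactly one component. By Lemma \ref{lem_conj} and Proposition \ref{prop_theta},
\[
\nu(t,t^m)=\pm\mu\, K(1,m,0)(\varphi)=\pm\mu\,c_m\qquad(m\ge3).
\]
By Lemma \ref{lem_nu_zero}, $\varphi$ is nonzero in both groups in the statement unless every $c_m$ is zero.
\end{proof}

Corollary \ref{cor_rank} follows because the two injections in Theorem \ref{thm_A} factor through the groups listed there.

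\begin{proof}[Proof of Corollary \ref{cor_stable}]
The subgroup spanned by the $\varphi_m$ comes from $\pi_{n-3}\Cd(Q)$, and stabilization is natural for codimension-zero embeddings. The groups $\pi_k\mathcal C^{\mathrm{diff}}(Q)$ have finite rank, by the computation of Waldhausen and Farrell--Hsiang \cite{Wal,FH} for the circle. So a subgroup of infinite rank maps to zero in $\pi_{n-3}\mathcal C^{\mathrm{diff}}(Q)$, and therefore in both stable groups of $M$.
\end{proof}

\part{Concordances of $4$--manifolds}\label{part_four}

In Part \ref{part_four}, $X$ is a compact, connected, oriented smooth $4$--manifold, $\pi=\pi_1(X)$, and $t\in\pi$ has infinite order. Theorem \ref{thm_B} follows from Theorems \ref{thm_zero} and \ref{thm_nonzero} below. In Sections \ref{sec_frob} and \ref{sec_zero} we assume that $\lambda=0$. We write $\Delta_g=\{(x,gx)\}\subset\widetilde X\times\widetilde X$, and we abbreviate a subscript $t^a$ to $a$.

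\section{Intersection numbers with the diagonals}\label{sec_frob}

Fix $c\ge1$. Let $\ell=t^c$, let $H$ be the centralizer of $\ell$, and put
\[
Y=\widetilde X/H,\qquad \cY=(\widetilde X\times\widetilde X)/H .
\]
These manifolds may be non-compact. For $k\in H$, the image of $\Delta_k$ in $\cY$ is a properly embedded submanifold that depends only on the conjugacy class $[k]$ in $H$; we also denote it by $\Delta_k$. The classes $[t^a]$ are pairwise distinct, because $(t^a)^c=\ell^a$ is central in $H$. The element $\ell$ acts on $\cY$ through the second factor.

\begin{Proposition}\label{prop_frob}
For each $z\in H_4(\cY,\Delta_0\cup\Delta_c;\bZ)$ there is an integer $v$ such that, for all $a\ne0,c$ coprime to $c$,
\[
z\cdot\Delta_a=\begin{cases} v&\text{if }0<a<c,\\ 0&\text{otherwise.}\end{cases}
\]
\end{Proposition}

We begin with absolute classes.

\begin{Lemma}\label{lem_abs}
Let $p$ be a prime and $z\in H_4(\cY;\bF_p)$. Then $(\ell-1)^2z$ has intersection number zero with every $\Delta_k$.
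\end{Lemma}

\begin{proof}
Let $\mathsf C$ be the chain complex of $\widetilde X$ over $\bF_p$, and let $\overline{\mathsf C}$ be the kernel of the augmentation. The homology of $\cY$ is that of $\mathsf C\otimes^L_H\mathsf C$. The action of $\ell$ on the second factor is trivial on $\mathsf C\otimes^L_H\bF_p$, so $(\ell-1)z$ lifts to a class $z'$ in $\mathsf C\otimes^L_H\overline{\mathsf C}$. Since $\ell$ is central, it acts trivially on the homology of $\bF_p\otimes^L_H\overline{\mathsf C}$. So $(\ell-1)z'$ lifts to
\[
H_4(\overline{\mathsf C}\otimes^L_H\overline{\mathsf C})=H_2(\widetilde X;\bF_p)\otimes_HH_2(\widetilde X;\bF_p),
\]
where the equality holds because $\widetilde X$ is simply connected. Thus $(\ell-1)^2z$ is a sum of products of two spheres. Its intersection numbers with the diagonals are sums of coefficients of $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_frob}]
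\emph{Step 1: the intersection numbers as a trace.}
Choose a fine ordered triangulation of $X$, and let $\mathsf C$ now be the integral simplicial chain complex of $\widetilde X$. Let $\cE$ be the graded ring of $H$--linear endomorphisms of $\mathsf C$ that vanish on all boundary simplices and on all but finitely many orbits of simplices. It is a complex with differential $[\partial,-]$. For $e$ of degree zero, define
\[
\tr e=\sum_\sigma(-1)^{\dim\sigma}\sum_{k\in H}\langle e\sigma,k\sigma\rangle\,[k],
\]
where $\sigma$ runs over representatives of the orbits.

A deformation retract of $\cY$ is made of the cells $\sigma^*\times\sigma'$, where $\sigma^*$ is dual to an interior simplex $\sigma$ and $\sigma'$ is any simplex. Its cellular chain complex is $\cE$, shifted up by four. The cells of dimension at most three miss the diagonals, and a $4$--cell $\sigma^*\times\sigma'$ meets $\Delta_k$ upstairs exactly when $\sigma'=k\sigma$. As in the Lefschetz trace formula, the intersection number of $e$ with $\Delta_k$ is the coefficient of $[k]$ in $\tr e$, up to an overall sign.

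Both $\Delta_0$ and $\Delta_c$ project homeomorphically to $Y$. So $\partial z=(-x,x)$ for some $x\in H_3(Y)$. The class $x$ is dual to a compactly supported integral $1$--cocycle on $(Y,\partial Y)$. Its pull-back to $\widetilde X$ is the coboundary of a function $f$ on the vertices, and $f(hw)=f(w)+\phi(h)$ for a homomorphism $\phi:H\to\bZ$. Let $f$ act on $\mathsf C$ by multiplying each simplex by the value at its first vertex. Then
\[
[\partial,f][w_0,\dots,w_j]=(f(w_0)-f(w_1))\,[w_1,\dots,w_j].
\]
Hence $[\partial,f]\in\cE$ is a $3$--cycle in a tubular neighborhood of $\Delta_0$. Its projection to the second factor is the cap product of the cocycle with the fundamental class, so it represents $\pm x$. Therefore, up to sign, $z$ is represented by some $e\in\cE$ of degree zero with
\begin{equation}\label{eq_e}
[\partial,e]=(\ell-1)[\partial,f].
\end{equation}

Let $n(a)$ be the coefficient of $[t^a]$ in $\tr e$. Up to an overall sign, $n(a)=z\cdot\Delta_a$ for $a\ne0,c$. Put
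\[
\tau(a)=\sum_{j\ge0}n(a-jc).
\]
This integer-valued function is zero for $a\ll0$ and is $c$--periodic for $a\gg0$.

\emph{Step 2: $\tau(ap)\equiv\tau(a)\pmod p$ for all $a$ and all large primes $p$.}
Extend scalars from $\bZ[\ell^{\pm1}]$ to the field $\Lambda=\bF_p((\ell))$. The operator $f$ extends termwise to Laurent series. It satisfies $f^p=f$, and $\ad f$ preserves $\cE\otimes\Lambda$. Let $b=(1-\ell)^{-1}e$, so that $\tau(a)$ is the coefficient of $[t^a]$ in $\tr b$. By \eqref{eq_e}, the operator $\nabla=f+b$ commutes with $\partial$.

Jacobson's formula \cite[Section V.7]{Jac} says that $(f+b)^p-f^p-b^p$ is a Lie polynomial in $f$ and $b$, whose part of degree one in $b$ is $(\ad f)^{p-1}b$. The parts of higher degree in $b$ are sums of commutators of Lie polynomials in the elements $(\ad f)^jb$. Thus
\[
\nabla^p-\nabla=b^p+(\ad f)^{p-1}b-b+(\text{commutators of degree-zero elements of }\cE\otimes\Lambda).
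\]
The left side commutes with $\partial$, so this is a cycle in $\cE\otimes\Lambda$. Its trace vanishes by Lemma \ref{lem_abs}, because $\Lambda$ is flat over $\bF_p[\ell^{\pm1}]$ and $\ell-1$ is invertible in it.

The operator $\ad f$ multiplies the coefficient of $[k]$ in the trace by $\phi(k)$, and $\phi(t^{ap})\equiv0\pmod p$. So $\tau(ap)$ is congruent to the coefficient of $[t^{ap}]$ in
\[
\tr(b^p)=(1-\ell^p)^{-1}\tr(e^p)=(1-\ell^p)^{-1}\Fr(\tr e).
\]
Here $\Fr[k]=[k^p]$, and we have used the usual congruence for traces of $p$-th powers of matrices over group rings (cf.\ \cite{Bass}).

It remains to show that, for large $p$, a class $[k]$ in the finite support of $\tr e$ can satisfy $[k^p]=[t^{ap}]$ only if $[k]=[t^a]$. The equation implies $k^{pc}=\ell^{ap}$, so a power of $k$ lies in $\langle\ell\rangle$. For each $[k]$ in the support with this property, fix a positive multiple $m$ of $c$ with $k^m\in\langle\ell\rangle$, and exclude the primes dividing $m$. After conjugation, $k^p=t^{ap}$. The elements $k^m$ and $t^{am}$ of $\langle\ell\rangle$ have the same $p$-th power, so they are equal. Since $\gcd(m,p)=1$, we obtain $k=t^a$.

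\emph{Step 3.}
The function $\tau$ is bounded, so Step 2 gives $\tau(a)=\tau(ap)$ for all large $p$. If $a<0$, then $\tau(ap)=0$ for large $p$, so $\tau(a)=0$. If $a>0$ is coprime to $c$, Dirichlet's theorem gives arbitrarily large primes with $ap\equiv1\pmod c$. So $\tau(a)$ equals the eventual value of $\tau$ on the residue class of $1$. The proposition follows from $n(a)=\tau(a)-\tau(a-c)$.
\end{proof}

\section{The case when $\lambda=0$}\label{sec_zero}

Embed $V=I\times S^1\times D^2$ in the interior of $X$, preserving orientations, so that its core represents $t$. By Proposition \ref{prop_theta}(3), there are elements $\Phi_m$ of the abelian group $\pi_0\Cd(V)$ that restrict to $\varphi_m$ on $\{1\}\times V$. Let $\mathcal M$ be the set of integers $m>2$ with $m\equiv2\pmod{91}$.

\begin{Theorem}\label{thm_zero}
If $\lambda=0$, then the images of the $\Phi_m$ with $m\in\mathcal M$ are linearly independent in $\pi_0\Ct(X)$.
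\end{Theorem}

Suppose that $F_r$, $r\in I$, is a path in $\Ct(X)$ from $F_0=\prod_{m\in\mathcal M}\Phi_m^{c_m}$ to $F_1=\id$. Fix $y\in\mathcal M$. We will construct a number $J$, and show both that $J=0$ and that $J=\pm\mu c_y$.

\subsection{Iterated integrals}
Let $H_{r,s}:X\to X$ be the $X$--component of $F_r(s,-)$, and let $h_{r,s}=H_{r,s}\times H_{r,s}$. Then $H_{r,0}=\id$, each $H_{r,1}$ is a homeomorphism, and every $H_{r,s}$ fixes $\partial X$ and preserves the interior. Fix a thin closed tubular neighborhood $\cN''$ of the diagonal in $X\times X$. By compactness, we may choose successively thinner ones, $\cN'$ and $\cN$, such that:
\begin{enumerate}
\item[(a)] every $h_{r,s}$ maps $\cN'$ into the interior of $\cN''$;
\item[(b)] if $s\in\{0,1\}$ or $p\in\partial(X\times X)$, then $h_{r,s}(p)\in\cN$ implies that $p$ is in the interior of $\cN'$.
\end{enumerate}
These conditions are open. So we may replace $h$ by a smooth approximation that is unchanged for $s=0$ and for $r\in\{0,1\}$.

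Lift $h$ to $\widetilde X\times\widetilde X$, starting from the identity. The lift commutes with the action of $G=\pi\times\pi$. Choose a Thom form $U$ of the diagonal that is supported in $\cN$ and has the form \eqref{eq_vertical} over $V\times V$. A subscript $g$ denotes the lift of $\cN$, $\cN'$, $\cN''$ or $U$ near $\Delta_g$.

For a form $\xi$ on $\widetilde X\times\widetilde X$, write $h^*\xi=\xi_s+ds\,\dot\xi_s$, where $\xi_s$ and $\dot\xi_s$ are forms on $I\times\widetilde X\times\widetilde X$ and the first coordinate is $r$. Define
\[
[\xi^1|\cdots|\xi^q]=\int_{0\le s_1\le\dots\le s_q\le1}\dot\xi^1_{s_1}\cdots\dot\xi^q_{s_q}\ ds_1\cdots ds_q .
\]
We differentiate these forms using $d\dot\xi_s=\partial_s\xi_s-(d\xi)^{\textstyle\cdot}_s$. A boundary term at $s_j=s_{j+1}$ vanishes if $\xi^j$ and $\xi^{j+1}$ have disjoint supports. Also, $(U_g)_0$ and $(U_g)_1$ are supported in $\cN'_g$ by (b), and on $\cN'_g$ we have $\dot\xi=0$ whenever $\xi$ vanishes on $\cN''_g$, by (a). Therefore, if $i\ne j$ and $\xi$ vanishes on $\cN_i''\cup\cN_j''$, then
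\begin{align}
d[\xi|U_i|U_j]&=-\xi\,[U_i|U_j]-[d\xi|U_i|U_j],\label{eq_first}\\
d[U_i|\xi|U_j]&=[U_i|d\xi|U_j].\label{eq_middle}
\end{align}

Put $\beta_g=[U_g]$. This $3$--form is closed outside $\cN'_g$, it vanishes on all the other $\cN'_{g'}$, and
\begin{equation}\label{eq_shuffle}
\beta_i\beta_j=[U_i|U_j]-[U_j|U_i].
\end{equation}
It is zero at $r=1$. Integrating from $r=1$ gives a $2$--form $\Gamma_g$ with $d\Gamma_g=\beta_g$ outside $\cN'_g$. The forms $\dot U_g$, $\beta_g$ and $\Gamma_g$ are supported within a bounded distance of $\Delta_g$. They vanish on the other $\cN'_{g'}$, and on the boundary outside $\cN'_g$.

At $r=0$ there is a second primitive $\gamma_g$ with the same properties, which is supported over the interior of $V\times V$. Indeed, at $r=0$ the form $\beta_g$ is supported there, and it suffices to find $\gamma_0$ on $\cX$ and translate it. By duality, the obstruction lies in $H_5(O,\cN'_0)$, where $O$ is the complement in $\cX$ of the other diagonals. This group is zero: $\cX$ and all the diagonals are homotopy circles, so $O$ has no homology above degree $4$.

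\subsection{The definition of $J$}
Let
\[
L_1=\{0,6\},\qquad L_2=\{7,13\},\qquad L_3=\{y,y+6\}.
\]
The letters $i,j,k$ will range over $L_1,L_2,L_3$, respectively. Let $\sg$ be $+1$ on the smaller and $-1$ on the larger element of each set, and write $\sg(i,j)=\sg(i)\sg(j)$, and so on. All eight triples $(i,j,k)$ are primitive, because $j-i\in\{1,7,13\}$ and $k-i\equiv2,8$ or $-4\pmod{91}$.

Let $G_{ij}\subset G$ be the stabilizer of both $\Delta_i$ and $\Delta_j$, and similarly for the other pairs. The stabilizer $G_0$ of any of the eight triples is the diagonal copy of the centralizer of $t$. For a subgroup $G'$, write $\int_{G'}$ for the integral over the quotient of $\widetilde X\times\widetilde X$ by $G'$.

\begin{Lemma}\label{lem_global_prop}
For each $i,j$ there is a $G_{ij}$--invariant $3$--form $\omega^{ij}$ that vanishes on $\cN''_i\cup\cN''_j$ and satisfies
\[
d\omega^{ij}=\sum_{k\in L_3}\sg(k)\sum_{g\in G_{ij}/G_0}g_*U_k .
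\]
There are analogous forms $\omega^{kj}$ and $\omega^{ki}$, with $L_3$ replaced by $L_1$ and $L_2$, respectively.
\end{Lemma}

\begin{proof}
After translating the second factor by a power of $t$, the quotient by the stabilizer of the pair becomes the manifold $\cY$ of Section \ref{sec_frob}. The two elements of the remaining set both lie below the pair, or both between its elements, or both above it. By primitivity and Proposition \ref{prop_frob}, the right side pairs to zero with $H_4(\cY,\Delta_0\cup\Delta_c)$. It is therefore exact relative to the two neighborhoods.
\end{proof}

Define the following integral at $r=0$:
\begin{equation}\label{eq_J}
\begin{split}
J={}&\sum_{i,j}\sg(i,j)\int_{G_{ij}}\Big(\omega^{ij}\gamma_i\beta_j-[\omega^{ij}|U_i|U_j]+[\omega^{ij}|U_j|U_i]\Big)\\
&-\sum_{k,j}\sg(k,j)\int_{G_{kj}}[U_k|\omega^{kj}|U_j]+\sum_{k,i}\sg(k,i)\int_{G_{ki}}[U_k|\omega^{ki}|U_i].
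\end{split}
\end{equation}
Each integrand is supported within a bounded distance of two diagonals. As in Section \ref{sec_hopf}, this set is compact modulo their stabilizer. Each integrand also vanishes on the boundary.

\begin{Lemma}\label{lem_J_zero}
$J=0$.
\end{Lemma}

\begin{proof}
We may replace $\gamma_i$ by $\Gamma_i$ in \eqref{eq_J}, because
\[
\omega^{ij}(\Gamma_i-\gamma_i)\beta_j=-d\big(\omega^{ij}(\Gamma_i-\gamma_i)\Gamma_j\big).
\]
The integrands are then defined for all $r$, and they vanish at $r=1$. We have $d(\omega^{ij}\Gamma_i\beta_j)=-\omega^{ij}\beta_i\beta_j$. By \eqref{eq_first} and \eqref{eq_shuffle}, the differential of the first integrand is
\[
[d\omega^{ij}|U_i|U_j]-[d\omega^{ij}|U_j|U_i].
\]
Apply \eqref{eq_middle} to the other two integrands, and use Lemma \ref{lem_global_prop} to unfold all the sums over cosets. By Stokes' theorem, $\pm J$ is the sum over $(i,j,k)$, with signs $\sg(i,j,k)$, of the integrals over $I\times(\widetilde X\times\widetilde X)/G_0$ of
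\[
[U_k|U_i|U_j]-[U_k|U_j|U_i]-[U_k|U_i|U_j]+[U_k|U_j|U_i]=0.\qedhere
\]
\end{proof}

\subsection{The computation of $J$}
From now on $r=0$. Let $\varphi=\prod\varphi_m^{c_m}$, so that the end $f$ of the homotopy $h$ is $\varphi\times\varphi$. For an ordered triple $(a,b,c)$ of distinct integers, use the vertical forms $\omega_a,\omega_b,\omega_c$ of Part \ref{part_local} to define
\[
J_V(a,b,c)=\int_{\cX}\omega_c\gamma_a\beta_b-[\omega_c|U_a|U_b]+[\omega_c|U_b|U_a]-[U_c|\omega_a|U_b]+[U_c|\omega_b|U_a].
\]

\begin{Lemma}\label{lem_unfold}
We have $J=\sum_{i,j,k}\sg(i,j,k)\sum J_V(a,b,c)$, where the inner sum is over the translation classes of integer triples such that $(\Delta_a,\Delta_b,\Delta_c)$ is in the $G$--orbit of $(\Delta_i,\Delta_j,\Delta_k)$.
\end{Lemma}

\begin{proof}
The integrands in \eqref{eq_J} are supported over the interior of $V\times V$. On the standard component $\widetilde V\times\widetilde V$ of its preimage, $\dot U_g$ and $\gamma_g$ vanish unless $g\in\langle t\rangle$. So each integral is a sum of integrals over $\cX$, one for each translation class of integer pairs in the orbit of the given pair.

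In each of these, the translate of the form from Lemma \ref{lem_global_prop} has the same differential as a signed sum of vertical forms. The sum has one term for each third diagonal that meets $\widetilde V\times\widetilde V$. The difference is closed and vanishes on the neighborhoods of the two diagonals of the pair. The third cohomology of $\cX$ relative to two diagonals is zero, so the difference is $d\xi$ for a form $\xi$ that also vanishes there.

Such a term does not contribute. In the second line of \eqref{eq_J}, this follows from \eqref{eq_middle}. In the first line, $\int d\xi\,\gamma_a\beta_b=-\int\xi\beta_a\beta_b$, while the other two terms give $\int\xi\beta_a\beta_b$ by \eqref{eq_first} and \eqref{eq_shuffle}. We may therefore use the vertical forms throughout, and the terms regroup as stated.
\end{proof}

\begin{Lemma}\label{lem_local}
$J_V(a,b,c)=\pm K(a,b,c)(\varphi)$, with a sign that does not depend on the triple.
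\end{Lemma}

\begin{proof}
The three vertical forms have pairwise disjoint supports. Put $\eta_a=[\omega_a]$ and $\eta_b=[\omega_b]$. Differentiating as before gives
\begin{align*}
d[\omega_c|\omega_a|U_b]&=-\omega_c[\omega_a|U_b]-[U_c|\omega_a|U_b]-[\omega_c|U_a|U_b],\\
d[\omega_a|\omega_b]&=\eta_a\,f^*\omega_b-\omega_a\eta_b-[U_a|\omega_b]-[\omega_a|U_b].
\end{align*}
There are no boundary terms when we integrate these identities, the second after multiplying by $\omega_c$. Indeed, $\dot U_b$ vanishes on $\partial\cX$, and $\dot\omega_a$ vanishes on $A^\downarrow$. On the rest of the boundary, $\omega_c$ is supported in $\cN_c$, where $\dot\omega_a=0$.

The first identity and its analogue with $a,b$ exchanged give
\[
J_V=\int\omega_c\big(\gamma_a\beta_b+[\omega_a|U_b]-[\omega_b|U_a]\big).
\]
We have $[\omega_b|U_a]=\beta_a\eta_b-[U_a|\omega_b]$ and $\omega_c\omega_a=0$. So the second identity gives
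\[
J_V=\int\omega_c\big(\gamma_a\beta_b-\beta_a\eta_b+\eta_a\,f^*\omega_b\big).
\]
Next, $f^*\omega_b=\omega_b+d\eta_b+\beta_b$, and $\int\omega_c\gamma_a\,d\eta_b=-\int\omega_c\beta_a\eta_b$. Hence
\[
J_V=\int\omega_c\,(\eta_a+\gamma_a)\,f^*\omega_b .
\]
The form $\epsilon_a=\eta_a+\gamma_a$ vanishes on $A^\downarrow$ and near the other diagonals, and $d\epsilon_a=f^*\omega_a-\omega_a$ outside $\cN'_a$. So Lemma \ref{lem_clutch} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_zero}]
The triple $(\Delta_a,\Delta_b,\Delta_c)$ is in the $G$--orbit of $(\Delta_i,\Delta_j,\Delta_k)$ exactly when the pairs $(t^{a-c},t^{b-c})$ and $(t^{i-k},t^{j-k})$ are conjugate. By Lemmas \ref{lem_unfold}, \ref{lem_local} and \ref{lem_conj},
\[
J=\pm\mu\sum_{i,j,k}\sg(i,j,k)\,K(i,j,k)(\varphi).
\]
By Proposition \ref{prop_theta}(1), a triple contributes only if two of its entries are adjacent. This leaves $(6,7,y)$ and $(6,7,y+6)$, which detect $\varphi_{y-6}$ and $\varphi_y$, respectively. Since $y-6\notin\mathcal M$, we obtain $J=\pm\mu c_y$. By Lemma \ref{lem_J_zero}, $c_y=0$ for every $y\in\mathcal M$.
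\end{proof}

\section{The case when $\lambda\ne0$}

The construction in this section is a five-dimensional version of Gabai's self-referential discs \cite{Gab}, which are also used in the reducible case of \cite{LXZ}. It is closely related to the second Hatcher--Wagoner invariant.

\begin{Theorem}\label{thm_nonzero}
Suppose $\lambda\ne0$, and suppose $\pi$ is infinite and all its nontrivial conjugacy classes are infinite. Then the image of $\pi_0\Diff_\partial(I\times X)\to\pi_0\Ct(X)$ is of infinite rank.
\end{Theorem}

Choose an immersed sphere $\Sigma\to\widetilde X$ and a class $\sigma\in\pi_2(X)$ with $\lambda(\Sigma,\sigma)=\sum_h\lambda_hh\ne0$. After doubling $\sigma$, we may represent it by an embedded sphere in $W=I\times X$ with trivial normal bundle.

For a concordance $F$, restrict the map $\Phi$ of Section \ref{sec_hopf} to $\Sigma\times T$, and let $\kappa_k(F)$ be its intersection number with $S_k$. By (i) and (ii), this gives a function
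\[
\kappa=\sum_{k\ne1}\kappa_k\,k:\ \pi_0\Ct(X)\to\bZ[\pi\setminus\{1\}].
\]
It is additive on $\pi_0\Diff_\partial(W)$. To see this, represent a product by stacking in the $I$--direction; a pair of points in different layers does not meet $S_k$.

Let $\mathcal B=(S^2\times D^3)\natural(S^3\times D^2)$. We use two properties of the barbell diffeomorphism $\beta$ of $\mathcal B$, both from \cite[Section 2]{BG23}. It changes a cocore $\{*\}\times D^3$ by $\pm[S^3]$ in homology. It becomes isotopic to the identity after a $4$--handle is attached along $S^3$.

For $g\in\pi\setminus\{1\}$, embed $\mathcal B$ in $W$ as follows. The $2$--sphere is the chosen representative of $\sigma$. The $3$--sphere bounds a small $4$--ball that is disjoint from the image of $I\times\Sigma$. The bar starts on the $2$--sphere, passes once through the $4$--ball, travels around $g$, and ends on the $3$--sphere. Let $\psi_g\in\Diff_\partial(W)$ be the extension of $\beta$ by the identity.

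\begin{Lemma}\label{lem_barbell}
$\kappa(\psi_g)=\sum_h\lambda_h\,(\pm hgh^{-1}\pm hg^{-1}h^{-1})$, where the signs do not depend on $h$, and terms are indexed by the lifts $h\widetilde{\mathcal B}$ that meet $I\times\Sigma$.
\end{Lemma}

\begin{proof}
By general position, $I\times\Sigma$ meets the preimage of $\mathcal B$ in small cocores $D_1,\dots,D_q$. We may assume that they lie over disjoint discs in $\Sigma$, and that each vertical arc meets each of them in an interval or not at all. The signed number of cocores in the lift $h\widetilde{\mathcal B}$ is $\lambda_h$.

Push the bar out of the $4$--ball, across the $3$--sphere. For the resulting embedding, the diffeomorphism is isotopic to the identity, so $\kappa$ is zero. The push induces a homotopy of $\Phi$ that preserves (ii). Hence $\kappa_k(\psi_g)$ is, up to sign, the intersection number of this homotopy with $\Delta_k$.

An intersection consists of two points on the same vertical arc in some $D_l$. One of them is sent by $\beta$ into the $3$--sphere summand and the other into the bar, at the place of the crossing. If $D_l\subset h\widetilde{\mathcal B}$, then $k=hg^{\pm1}h^{-1}$, according to the order of the two points.

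Let $\alpha$ be a closed $3$--form of integral one over $S^3$, supported near the crossing in the second summand. Let $f$ be a function on $\mathcal B$ that is $0$ on the first summand and $1$ on the second, and that varies only near the crossing in the bar. The spines cross once transversely. So the pull-back of the Thom class of the diagonal, integrated over the time of the push, is $\pm\alpha\times df$ or $\pm df\times\alpha$, according to the order. Integrate this over the ordered pairs of points on vertical arcs in $D_l$. The faces on which one point lies in $\partial D_l$ do not contribute to Stokes' formula, since $f$ and $\alpha$ vanish there. The face on which the two points coincide gives
\[
\pm\int_{\beta(D_l)}f\alpha=\pm\int_{\beta(D_l)}\alpha=\pm1 .
\]
All the cocores are parallel, so the sign depends only on the order and on the intersection sign of $D_l$.
\end{proof}

\begin{Lemma}\label{lem_group}
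Let $\pi$ be as in Theorem \ref{thm_nonzero}, and let $\mathcal H,\mathcal K\subset\pi$ be finite. Then there exists $g\notin\mathcal K$ such that the elements $hg^{\pm1}h^{-1}$ with $h\in\mathcal H$ are pairwise distinct.
\end{Lemma}

\begin{proof}
Let $\mathcal F=\mathcal H^{-1}\mathcal H$. We need $g\notin\mathcal K$ that does not commute with any nontrivial $f\in\mathcal F$ and is not inverted under conjugation by any $f\in\mathcal F$. Centralizers of nontrivial elements have infinite index. By Neumann's lemma \cite{Neu}, finitely many cosets of subgroups of infinite index do not cover $\pi$. So we can choose $x_1,x_2,\dots$ inductively such that:
\begin{enumerate}
\item for $i<j$, the element $x_i^{-1}x_j$ is not in $\mathcal K\cup\{1\}$ and commutes with no nontrivial $f\in\mathcal F$;
\item for $i<j<k$, the elements $x_i^{-1}x_j$ and $x_j^{-1}x_k$ do not commute.
\end{enumerate}
Suppose that each $x_i^{-1}x_j$ with $i<j$ is inverted by some $f\in\mathcal F$. By Ramsey's theorem, there are $i<j<k$ such that a single $f$ inverts $x_i^{-1}x_j$, $x_j^{-1}x_k$ and their product. Then these two elements comm ute, contrary to (2). So one of the elements $x_i^{-1}x_j$ has the required properties.
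\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_nonzero}]
Let $\mathcal H=\{h\mid\lambda_h\ne0\}$. By Lemma \ref{lem_group}, we can choose $g_1,g_2,\dots$ so that all the elements $hg_l^{\pm1}h^{-1}$, with $h\in\mathcal H$ and $l\ge1$, are distinct. By Lemma \ref{lem_barbell}, the elements $\kappa(\psi_{g_l})$ are nonzero and have disjoint supports. Since $\kappa$ is additive on the abelian group $\pi_0\Diff_\partial(W)$ and is defined on $\pi_0\Ct(X)$, the $\psi_{g_l}$ are linearly independent in $\pi_0\Ct(X)$.
\end{proof}

\end{document}
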